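\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\eps}{\epsilon}

\title{Extinction by plasmonic nanoparticles in three dimensions:\\ the exact range of optimality of the sum-rule bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the quasi-static regime, the orientation-averaged extinction of a plasmonic nanoparticle is proportional to the imaginary part of the trace of its polarization tensor. Two sum rules bound this quantity, per unit volume, independently of the shape. At resonance the bound is governed by one depolarization factor $L\in[1/3,1]$, fixed by the material. We decide when the bound is optimal. Three results are proved: (i) it is approached by smooth simply connected particles when $L\in\{1/3\}\cup[1/2,2/3]\cup\{1\}$, which gives the exact maximal extinction for these materials; (ii) for every other $L$ it can be strictly lowered, uniformly over all shapes and at leading order as the loss vanishes; (iii) consequently, the single-pole Bergman--Milton bound for isotropic composites is not optimal at small volume fractions. No regularity or laminate structure is assumed of the competing particles.
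\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35B27, 35J25, 78A45.}

\noindent{\footnotesize Keywords: plasmonic resonance, Neumann--Poincar\'e operator, polarization tensor, extinction cross-section, optimal bounds, $\sigma$-harmonic mappings.}

\tableofcontents

\section{Introduction}

Near a plasmonic resonance, a small metallic particle removes a large amount of energy from an incident wave. It is natural to ask how large this effect can be for a given material and a given volume. Ammari, Millien, Ruiz and Zhang \cite{AMRZ} showed that the averaged extinction cross-section of a particle $D$ is, to leading order, a fixed multiple of $\Im\Tr M(\lambda,D)$. Here $M$ is the polarization tensor and $\lambda=\lambda'+i\lambda''$ is the contrast parameter. One of their main results bounds this quantity \cite[Theorem 4.2 and Corollary 4.1]{AMRZ}. In the plane they single out ellipses as optimal shapes. In space their shape-independent bound has the leading term
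\begin{equation}\label{old}
\frac{3\lambda'^2+\lambda'+3/4}{4\lambda'^2}\,\frac{|D|}{|\lambda''|}\qquad(\lambda''\to0),
\end{equation}
and they note that it is not optimal.

The best bound that follows from the first two sum rules was found by Miller et al.\ \cite{Miller}. Milton \cite{Milton17} obtained the corresponding bounds on the complex polarizability as the dilute limit of the Bergman--Milton bounds \cite{Bergman,Milton81}, which consist of two circular arcs. Kern, Miller and Milton \cite{KMM} replaced one arc by an optimal one. For the other, the \emph{single-pole arc}, they attained finitely many points by laminates, came numerically very close to the rest, and left its optimality open; see also \cite[Problem 6]{Milton21}. Recently Bogdan \cite{Bogdan} reported that laminates attain whole intervals of this arc, and that laminates miss three open gaps at volume fraction $1/4$. We know of no earlier result that excludes a point of the arc for arbitrary geometries.

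In this paper we settle the question for particles. The single-pole arc is parametrized by $L\in[1/3,1]$, and we prove that its attainable points are exactly those with
\[
L\in\mathcal I:=\{1/3\}\cup[1/2,2/3]\cup\{1\}.
\]
For example, when $-1/6\le\lambda'<0$, the optimal constant in front of $|D|/|\lambda''|$ is $2/(1-2\lambda')\in[3/2,2)$. In this range the constant in \eqref{old} is at least $6$, and ellipsoids give only $1$. In the two gaps $(1/3,1/2)$ and $(2/3,1)$ we obtain a strictly smaller bound than those of \cite{Miller,Milton17,KMM}. We do not find the optimal value there.

The attainability proof uses a laminate of the kind introduced in \cite{KMM}. It may well be among those of \cite{Bogdan}, and we claim no priority for the existence of attainable intervals. The main contribution is the converse, for arbitrary measurable shapes. It has two parts. We first show that a nearly optimal particle contains a nearly optimal piece in which a certain current has no component in one fixed direction. This is an $L^2$ analogue of the rank deficiency of divergence-free concentrations \cite{DPR,ANV}. One gap then follows from Plancherel's theorem. For the other we apply, slice by slice and scale by scale, the theorem of Alessandrini and Nesi \cite{AN1,AN2} on Jacobians of planar $\sigma$-harmonic mappings. The idea of improving bounds through the sign of a Jacobian is due to Nesi \cite{Nesi}, in two dimensions. In three dimensions the sign is preserved for laminates \cite{BN} but not in general \cite{BMN}, which is why the first part is needed.

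Section \ref{sec2} gives the spectral formulation and states the main results. Section \ref{sec3} constructs optimizing particles. Section \ref{sec4} carries out the reduction to one direction, and Section \ref{sec5} derives the two obstructions. Section \ref{sec6} contains the application to composites. A div--curl estimate is proved in Appendix \ref{appA}.

\section{Spectral formulation of the extinction problem}\label{sec2}

\subsection{Notation and basic results}

Let $D\subset\R^3$ be a bounded simply connected $\mathcal C^{1,\alpha}$ domain with outward normal $\nu$. Let $\mathcal S_D$ and $\mathcal K_D^*$ be its single-layer potential and Neumann--Poincar\'e operator, for the kernel $-1/(4\pi|x|)$. For $\lambda\notin\R$ put
\[
M_{ij}(\lambda,D)=\int_{\partial D}x_i(\lambda-\mathcal K_D^*)^{-1}[\nu_j]\,dS,
\qquad
\mathcal E(\lambda)=\sup_D\frac{|\Im\Tr M(\lambda,D)|}{|D|}.
\]
Throughout, $s=s'+is''=1/2-\lambda$.

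Let $\Gamma=\nabla\Delta^{-1}\dv$ be the orthogonal projection of $L^2(\R^3)^3$ onto gradients. Its symbol is $\xi\xi^T/|\xi|^2$. Both $\Gamma$ and $\dv$ act on the columns of a matrix field, and $(\nabla u)_{li}=\partial_lu_i$. Matrices carry the Frobenius norm, and the Fourier transform is unitary.

By a \emph{shape} we mean any bounded measurable set $D$ of positive volume. With $\chi$ its characteristic function, let $T=\chi\Gamma\chi$, so that $0\le T\le1$. Define a probability measure $p_D$ on $[0,1]$ by
\[
\int f(\ell)\,dp_D(\ell)=\frac1{3|D|}\sum_{i=1}^3\big(f(T)\chi e_i,\chi e_i\big)_{L^2}.
\]
It is invariant under similarities of $D$. Since the symbol of $\Gamma$ has trace one,
\begin{equation}\label{sumrule}
\int \ell\,dp_D(\ell)=\frac13 .
\end{equation}

\begin{lem}\label{lemspec}
\begin{enumerate}
\item[(i)] For a $\mathcal C^{1,\alpha}$ domain,
$\displaystyle \Tr M(\lambda,D)=3|D|\int\frac{dp_D(\ell)}{\ell-s}$.
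\item[(ii)] For every shape $D$, the measure $p_D$ is a weak limit of measures $p_{D_n}$, where the $D_n$ are smooth domains diffeomorphic to a ball.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\varphi=(\lambda-\mathcal K_D^*)^{-1}[\nu_j]$ and $E=\chi(e_j+\nabla\mathcal S_D[\varphi])$. By the jump relation, the interior normal trace of $E$ is $-s\varphi$. Hence $\Gamma E=s\nabla\mathcal S_D[\varphi]$, so $(T-s)E=-s\chi e_j$. Also $\int E_i=\int_{\partial D}x_iE\cdot\nu=-sM_{ij}$. Thus $M_{ij}=((T-s)^{-1}\chi e_j,\chi e_i)$.

(ii) Approximate $D$ in measure by finitely many disjoint balls, and join them by thin tubes along a tree. Then $\chi_n\to\chi$ in $L^2$ and $T_n\to T$ strongly, so all moments converge.
\end{proof}

We may therefore take the supremum in $\mathcal E(\lambda)$ over all shapes. For $L\in\R$ define
\[
d_L(D)=3\int \ell(\ell-L)^2\,dp_D(\ell),\qquad c(L)=\inf_Dd_L(D)\ge0 .
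\]
The function $c$ is continuous. By \eqref{sumrule} and weak compactness, $c(L)=0$ if and only if $L\in[1/3,1]$ and
\[
p^L:=\Big(1-\frac1{3L}\Big)\delta_0+\frac1{3L}\,\delta_L
\]
is a weak limit of measures $p_D$.

\subsection{The optimal bound and its range of validity}

The following theorem is proved in Sections \ref{sec3}--\ref{sec5}.

\begin{thm}\label{thmc}
We have $c(L)=0$ if and only if $L\in\mathcal I=\{1/3\}\cup[1/2,2/3]\cup\{1\}$.
\end{thm}

Set
\[
L(\lambda)=2s'-|s|,\qquad
\mathcal B(\lambda)=\frac{3|s''|}{|s|^2}+\frac{|s|+s'}{2|s|^2|s''|}.
\]
For $1/3\le L(\lambda)\le1$, the inequality $\mathcal E\le\mathcal B$ is the sum-rule bound of \cite{Miller}, in the exact form given in the supplement to that paper. Our main result is as follows.

\begin{thm}\label{thmmain}
Let $\lambda\notin\R$ and $L=L(\lambda)$.
\begin{enumerate}
\item[(i)] If $L\in\mathcal I$, then $\mathcal E(\lambda)=\mathcal B(\lambda)$.
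\item[(ii)] If $L\notin\mathcal I$, then $c(L)>0$ and
\[
\mathcal E(\lambda)\le\frac{3|s''|}{|s|^2}+\Big(1-\frac{c(L)}{(1+|s|)^2}\Big)\frac{|s|+s'}{2|s|^2|s''|}<\mathcal B(\lambda).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $q=(|s|+s')/(2|s|^2s''^2)$, so that $1/q=2|s|^2(|s|-s')$. Multiplying out gives
\[
\frac1{|\ell-s|^2}=\frac1{|s|^2}+q\ell-q\,\frac{\ell(\ell-L)^2}{|\ell-s|^2}.
\]
By Lemma \ref{lemspec} and \eqref{sumrule},
\[
\frac{|\Im\Tr M(\lambda,D)|}{|D|}=\mathcal B(\lambda)-3q|s''|\int\frac{\ell(\ell-L)^2}{|\ell-s|^2}\,dp_D(\ell).
\]
Since $|s''|\le|\ell-s|\le1+|s|$, both assertions follow from Theorem \ref{thmc}.
\end{proof}

\begin{cor}
Fix $\lambda'\in[-1/2,1/6]$. If $\lambda'\in\{-1/2\}\cup[-1/6,0]\cup\{1/6\}$, then
\[
\lim_{\lambda''\to0}|\lambda''|\,\mathcal E(\lambda)=\frac2{1-2\lambda'}.
\]
For every other $\lambda'$ in this interval the upper limit is strictly smaller than $2/(1-2\lambda')$.
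\end{cor}

\begin{proof}
As $\lambda''\to0$ we have $L(\lambda)\to s'$ and $|\lambda''|\mathcal B(\lambda)\to1/s'$. The upper bounds follow from Theorem \ref{thmmain} and the continuity of $c$. If $s'\in\mathcal I$, the atom of $p^{s'}$ at $s'$ gives $|\lambda''|\mathcal E(\lambda)\ge1/s'$.
\end{proof}

In the rest of the paper,
\[
1/3\le L\le1,\qquad t=3L-1 .
\]

\section{Particles that approach the bound}\label{sec3}

For $\kappa>0$ we give a shape the conductivity $1+1/\kappa$, and its complement the conductivity $1$. We use standard facts on $H$-convergence \cite{Allaire,MiltonBook}. Fields and fluxes converge weakly. Layering diagonal tensors normally to an axis gives the harmonic mean along that axis and the arithmetic mean along the others. By a diagonal argument, one sequence of geometries realizes an iterated laminate for all rational $\kappa$ at once.

\begin{lem}\label{lemell}
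Let $\Omega$ be an ellipsoid with axes $e_i$ and depolarization factors $N_i$. Let $D_n\subset\Omega$ satisfy $|D_n|/|\Omega|\to\theta>0$. Suppose that $1+\chi_n/\kappa$ $H$-converges in $\Omega$ to a constant tensor $\operatorname{diag}(\sigma_i(\kappa))$ for all rational $\kappa>0$. Then, for these $\kappa$,
\begin{equation}\label{ell}
\int\frac{dp_{D_n}(\ell)}{\ell+\kappa}\longrightarrow\frac1{3\theta}\sum_{i=1}^3\frac{\sigma_i-1}{1+N_i(\sigma_i-1)} .
\end{equation}
\end{lem}

\begin{proof}
Let $u$ solve $\dv((1+\chi_n/\kappa)\nabla u)=0$ with $\nabla u-e_i\in L^2$. Then $\nabla u=e_i-\Gamma(\chi_n\nabla u)/\kappa$, so $(T_n+\kappa)^{-1}\chi_ne_i=\chi_n\nabla u/\kappa$. This field is the flux minus the gradient. Its integral therefore converges to the corresponding integral for the homogenized ellipsoid, in which the field is $e_i/(1+N_i(\sigma_i-1))$.
\end{proof}

\begin{prop}\label{propatt}
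If $L\in\mathcal I$, then $c(L)=0$.
\end{prop}

\begin{proof}
A ball gives $L=1/3$, and flat spheroids give $L=1$. By continuity of $c$ it remains to treat $1/2<L\le2/3$.

For $a,b\in[0,\infty)^3$, say that a composite has type $(\theta;b;a)$ if its volume fraction is $\theta$ and its effective tensor is diagonal with entries
\[
\sigma_j=1+\frac{\theta+a_j/\kappa}{\kappa+b_j}.
\]
For any $b$, the particle material has type $(1;b;b)$ and the background has type $(0;b;0)$. Suppose that two types have the same $a_i$, the same $\theta+b_i$, and the same $b_j$ for $j\ne i$. Then their $\sigma_j$, $j\ne i$, have a common denominator, and so do their
\[
\frac1{\sigma_i}=\frac{\kappa+b_i}{\kappa+\theta+b_i+a_i/\kappa}.
\]
Layering them normally to $e_i$ thus produces the corresponding convex combination of the types. We use this rule four times.

\begin{enumerate}
\item Layer $(1;(t,0,0);(t,0,0))$ normally to $e_2$ with a proportion $L$ of $(0;(t,1,0);0)$. This gives $(1-L;(t,L,0);(t(1-L),0,0))$.
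\item Layer the result normally to $e_3$ with a proportion $(1-t)/(1-L)$ of $(0;(t,L,1-L);0)$. This gives
\[
\big(2L-1;\ (t,L,1-t);\ (t(2L-1),0,0)\big).
\]
\item Separately, layer $(1;(2L-1,L,0);(2L-1,L,0))$ normally to $e_3$ with a proportion $1-t$ of $(0;(2L-1,L,1);0)$. This gives
\[
\big(t;\ (2L-1,L,1-t);\ (t(2L-1),tL,0)\big).
\]
\item Layer the results of steps 2 and 3 normally to $e_1$, in proportions $(1-L)/L$ and $(2L-1)/L$. This gives
\[
\big(\theta;\ (L,L,1-t);\ (t\theta/2,t\theta/2,0)\big),\qquad\theta=4L-2 .
\]
\end{enumerate}
All proportions lie in $[0,1]$, because $1/2<L\le2/3$.

Fill a spheroid with the last composite and flatten it, so that $(N_1,N_2,N_3)\to(0,0,1)$. Since $1-t+\theta=L$, the right-hand side of \eqref{ell} tends to
\[
\frac13\Big(\frac{2+t/\kappa}{\kappa+L}+\frac1{\kappa+L}\Big)=\frac{\kappa+t/3}{\kappa(\kappa+L)}=\int\frac{dp^L(\ell)}{\ell+\kappa}.
\]
These transforms determine a measure on $[0,1]$. Hence $p^L$ is a weak limit of measures $p_D$.
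\end{proof}

\section{Reduction to particles that are insulating in one direction}\label{sec4}

To a shape $D$ we associate the symmetric matrix fields
\[
H=\Gamma(\chi I)=\nabla^2\Delta^{-1}\chi,\qquad B=LI-H,\qquad A=\chi B=(L-T)\chi I .
\]
We think of $B$ as an electric field and of $A$ as a current. We have
\begin{equation}\label{basic}
\Tr A=t\chi,\qquad\|H\|_2^2=|D|,\qquad\|\Gamma A\|_2^2=d_L(D)\,|D| .
\end{equation}
Thus $d_L(D)$ measures how far $A$ is from being divergence-free. For a unit vector $n$ we have $|An|^2=An\cdot(Ln-Hn)$, and $Hn$ is a gradient. Hence
\begin{equation}\label{energy}
\Big|\,\|An\|_2^2-L\int n\cdot An\,\Big|\le\|\Gamma A\|_2\,|D|^{1/2}.
\end{equation}
If $|D|=1$, the Calder\'on--Zygmund inequality bounds $H$, $A$ and $\Gamma A$ in each $L^q$, $1<q<\infty$. Interpolation between $L^2$ and $L^8$ then gives
\begin{equation}\label{L4}
\|\Gamma A\|_4\le C\|\Gamma A\|_2^{1/3}.
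\end{equation}
Here and below $C$ denotes absolute constants. We write $P_\tau=e^{\tau\Delta}$, $\mathcal M$ for the Hardy--Littlewood maximal operator, and $\Ball_r$ for the ball of radius $r$ centered at the origin.

\begin{prop}\label{propred}
If $c(L)=0$, then for every $\eps>0$ there is a shape with
\begin{equation}\label{plate}
|D|=1,\qquad\|\Gamma A\|_2+\|Ae_3\|_2\le\eps .
\end{equation}
\end{prop}

\begin{proof}
Let $\eta>0$ be small, and take a shape with $|D|=1$ and $\|\Gamma A\|_2\le\eta^5$. The symbol $o(\cdot)$ refers to $\eta\to0$. We shall obtain \eqref{plate} by intersecting $D$ with a ball, rotating and rescaling.

\medskip\noindent\emph{Step 1: choice of a center, a scale and a direction.}
Put $\theta=P_\tau\chi>0$ and $\alpha=P_\tau A/\theta$. Choose a continuous $\phi$, supported in $[\eta^2,\eta]$, with $0\le\phi\le1$ and
\[
N:=\int\phi(y)\frac{1-y}y\,dy\ge\frac12\log\frac1\eta .
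\]
Let $\Psi''=-\phi(y)/y$ on $[0,1]$, with $\Psi(0)=\Psi(1)=0$. Then $0\le\Psi\le\eta$ and $\Psi(y)=Ny$ for $y\le\eta^2$. Moreover,
\[
(\partial_\tau-\Delta)\Psi(\theta)=m:=\phi(\theta)|\nabla\theta|^2/\theta .
\]
Since $\Psi(\chi)=0$, and $\theta\to0$ uniformly as $\tau\to\infty$, integration over $\R^3\times(0,\infty)$ gives $\iint m=N$.

We use a standard Bellman-function identity. For $f_\tau=P_\tau f$ and $V>0$,
\[
(\partial_\tau-\Delta)\frac{f_\tau^2}V=-2V\Big|\nabla\frac{f_\tau}V\Big|^2-\frac{f_\tau^2}{V^2}(\partial_\tau-\Delta)V .
\]
Integrate it first with $V=\theta+\varrho$, $\varrho\downarrow0$, and $f$ an entry of $A$. Then integrate it with $V=\eta+\Psi(\theta)$ and any $f\in L^2$. We obtain
\begin{equation}\label{bell}
\iint\theta|\nabla\alpha|^2\le\tfrac12\|A\|_2^2\le C,\qquad
\iint(P_\tau f)^2\,m\le4\eta\|f\|_2^2 .
\end{equation}

Where $m>0$, let $n=\nabla\theta/|\nabla\theta|$. We have $\alpha\nabla\theta=\dv P_\tau A-\theta\dv\alpha$ and $\iint|\dv P_\tau A|^2=\frac12\|\Gamma A\|_2^2$. Therefore
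\[
\iint|\alpha n|^2m\le\eta^{-2}\|\Gamma A\|_2^2+C\iint\theta|\nabla\alpha|^2\le C .
\]
By \eqref{L4}, the function $F=\chi+|H|^2+\eta^{-3}|\Gamma A|^2$ satisfies $\|F\|_2\le C$. Apply the second inequality of \eqref{bell} to $f=\mathcal MF$. Since $\iint m=N$, there is a point $(x,\tau)$ at which
\[
m>0,\qquad|\alpha n|^2+\eta^{-1}(P_\tau\mathcal MF)^2\le C/N .
\]

Translate and dilate so that this point is $(0,1)$; we no longer have $|D|=1$. From now on $\theta,\alpha,n$ denote the values at this point. Let $w=w(|x|)$ be the heat kernel at time $1$. We have obtained
\begin{equation}\label{good}
\theta=\int w\chi\in[\eta^2,\eta],\qquad\int w\,n\cdot An=o(\theta),\qquad
\int_{\Ball_r}F\le C\eta^{1/2}r^3\quad(r\ge1).
\end{equation}
The last bound holds because, on $\Ball_1$, the mean of $F$ over $\Ball_r$ is at most $C\mathcal MF$.

\medskip\noindent\emph{Step 2: choice of a radius.}
Let $R=\log(1/\eta)$ and $\delta=\eta^{1/10}$. For a function of $r$, write $\langle\,\cdot\,\rangle=\int_0^R(\cdot)\,(-w'(r))\,dr$. If $\int_{\Ball_r}|f|\le Cr^3$ for $r\ge1$, then Fubini's theorem gives
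\begin{equation}\label{fub}
\Big\langle\int_{\Ball_r}f\Big\rangle=\int wf+O(\eta^3),\qquad
\Big\langle\int_{\Ball_{r+\delta}\setminus\Ball_r}|f|\Big\rangle\le C\delta R\int w|f| .
\end{equation}
Let $H^r$ and $A^r$ be the fields of $D\cap\Ball_r$, and let $v(r)=|D\cap\Ball_r|$. Then $\langle v\rangle=\theta+o(\theta)$.

The field $H-H^{r+\delta}$ is harmonic in $\Ball_{r+\delta}$. By \eqref{good} and \eqref{basic}, its squared $L^2$ norm there is at most $C\eta^{1/2}R^3$. Hence $|H-H^{r+\delta}|^2\le C\delta^{-3}\eta^{1/2}R^3$ on $\Ball_r$. Also $\|H^{r+\delta}-H^r\|_2^2=v(r+\delta)-v(r)$. It follows that
\begin{equation}\label{loc1}
\big\langle\|A^r-1_{\Ball_r}A\|_2^2\big\rangle\le C\big(\delta^{-3}\eta^{1/2}R^3+\delta R\big)\theta=o(\theta).
\end{equation}
Since $\|A^r\|_2^2\le3v(r)$, this and \eqref{fub} give $\int w|A|^2\le C\theta$.

Let $\zeta$ be a cutoff equal to $1$ on $\Ball_r$ and supported in $\Ball_{r+\delta}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/\delta$. Then
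\[
\dv(\zeta A)=\dv(\zeta\Gamma A)+(A-\Gamma A)^T\nabla\zeta .
\]
Use the embedding $L^{6/5}\subset\dot H^{-1}$ and H\"older's inequality, recalling that $A$ vanishes outside $D$. By \eqref{good},
\begin{align*}
\|\Gamma(\zeta A)\|_2^2&\le C\delta^{-2}R^2\int_{\Ball_{2R}}|\Gamma A|^2+C\delta^{-2}v(2R)^{2/3}\int_{\Ball_{r+\delta}}|A|^2\\
&\le C\delta^{-2}R^5\eta^{7/2}+C\delta^{-2}R^2\eta^{1/3}\int_{\Ball_{r+\delta}}|A|^2 .
\end{align*}
The average of the right-hand side is $o(\theta)$. By \eqref{fub}, so is the average of $\|(\zeta-1_{\Ball_r})A\|_2^2$. Together with \eqref{loc1}, this proves $\langle\|\Gamma A^r\|_2^2\rangle=o(\theta)$.

Finally, apply \eqref{energy} to $D\cap\Ball_r$:
\[
\|A^rn\|_2^2\le L\int_{\Ball_r}n\cdot An+\big(\|A^r-1_{\Ball_r}A\|_2+\|\Gamma A^r\|_2\big)v(r)^{1/2}.
\]
By \eqref{good}, \eqref{fub} and the Cauchy--Schwarz inequality, $\langle\|A^rn\|_2^2\rangle=o(\theta)$. Hence some $r$ satisfies $v(r)>0$ and $\|\Gamma A^r\|_2^2+\|A^rn\|_2^2\le o(1)\,v(r)$. Rotate $n$ to $e_3$ and normalize the volume.
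\end{proof}

\section{The two obstructions}\label{sec5}

In this section $D$ satisfies \eqref{plate} with $\eps\le1$. For a $3\times3$ matrix $X$, let $X'$ be its upper left $2\times2$ block. The symbols $\xi'$, $\nabla'$ and $\dv'$ refer to the first two variables.

\subsection{The range $2/3<L<1$}

\begin{prop}\label{propI}
Under \eqref{plate}, we have $t(t-1)(1-L)\le C\sqrt\eps$.
\end{prop}

\begin{proof}
Let $X^\circ$ be the trace-free part of $X'$. Put $n=\xi'/|\xi'|$ and $\varsigma=|\xi'|^2/|\xi|^2$, so that $\hat H'=\varsigma\hat\chi\,nn^T$. Since $\int A_{33}=O(\eps)$,
\[
\int\varsigma|\hat\chi|^2=1-\int\chi H_{33}=1-L+O(\eps).
\]
By \eqref{plate}, the functions $\varsigma\,n\cdot\hat A'n=\xi'\cdot\hat A'\xi'/|\xi|^2$ and $\Tr\hat A'-t\hat\chi$ are $O(\eps)$ in $L^2$. Therefore
\begin{equation}\label{four}
\big\|\varsigma\,(n\cdot\hat A^\circ n+\tfrac t2\hat\chi)\big\|_2\le C\eps .
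\end{equation}
Since $A^\circ=-\chi H^\circ$, Plancherel's theorem and \eqref{four} give
\[
\|A^\circ\|_2^2=-\int A^\circ:H^\circ=-\int\varsigma\,(n\cdot\hat A^\circ n)\,\overline{\hat\chi}=\frac t2(1-L)+O(\eps).
\]
On the other hand, $|\hat A^\circ|^2\ge2|n\cdot\hat A^\circ n|^2$. Using \eqref{four} on the set $\{\varsigma\ge\sqrt\eps\}$, we find
\[
\|A^\circ\|_2^2\ge\frac{t^2}2\int_{\varsigma\ge\sqrt\eps}|\hat\chi|^2-C\sqrt\eps\ge\frac{t^2}2(1-L)-C\sqrt\eps .
\]
Comparing the last two displays proves the claim.
\end{proof}

\subsection{The range $1/3<L<1/2$}

We use the following theorem, proved in \cite{AN1} for symmetric coefficients and in \cite{AN2} in general.

\begin{thm}[Alessandrini--Nesi]\label{thmAN}
Let $\Omega\subset\R^2$ be bounded, open and convex. Let $\sigma$ be a bounded measurable real $2\times2$ matrix field whose symmetric part is uniformly positive definite. Let $U\in H^1(\Omega)^2$ solve $\dv(\sigma\nabla U)=0$ with $U(x)=x$ on $\partial\Omega$. Then $\det\nabla U>0$ almost everywhere.
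\end{thm}

By linearity, the same conclusion holds for any affine boundary data with positive determinant.

\begin{prop}\label{propII}
For every $K\ge4$ there is $\eps>0$ such that \eqref{plate} implies
\[
\int_{\{\det A'<0\}}|\det A'|\le C/K .
\]
\end{prop}

\begin{proof}
Put $\rho=K^{-5}$ and $\gamma=K^{-12}$. We shall choose, in this order, a small $\delta\le\rho$, a large $\Lambda\ge2$ and a small $\eps$. Constants $C_K$ depend only on $K$.

Write $B=\nabla^2\psi$, with $\psi=L|x|^2/2-\Delta^{-1}\chi$. Define
\[
J=A-\Gamma A,\qquad h=\eps\chi+|Ae_3|+(1+|H|)\,|\Gamma A| .
\]
Then $\dv J=0$, and $\|h\|_2\le C\eps^{1/3}$ by \eqref{L4}.

\medskip\noindent\emph{Step 1: a sparse sequence of scales.}
Let $r_k=r_0\Lambda^{-k}$ for $k\in\mathbb Z$, and write $f_k=P_{r_k^2}f$. Put
\[
\omega(y)=\min(y,1/y)^{1/2},\qquad\mathrm e_k(f)=\int\omega(r_k|\xi|)\,|\hat f|^2 .
\]
We always have $\sum_k\mathrm e_k(f)\le C\|f\|_2^2$. Moreover $\int_0^\infty\omega(y)\,dy/y=4$. Averaging over $r_0\in[1,\Lambda]$ with respect to $dr_0/r_0$, we can thus fix $r_0$ such that
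\[
\sum_k\big(\mathrm e_k(\chi)+\mathrm e_k(J)\big)\le C/\log\Lambda .
\]

Let $E_k=(J^TB)_k-J_k^TB_k$. This is unchanged if $B$ is replaced by $-H$, so Lemma \ref{lemdc} applies. Also, $(\dv'A_k')_i=(\dv(\Gamma A)_k)_i-\partial_3(A_k)_{3i}$. Using Plancherel's theorem for the second sum, we get
\begin{equation}\label{sum1}
\sum_k\|E_k\|_1\le\frac C{\log\Lambda},\qquad
\sum_kr_{k-1}^2\|\dv'A_k'\|_2^2\le C\Lambda^2\eps^2 .
\end{equation}

The cubes of generation $k$ are those of the coordinate grid of side $r_{k-1}$. Let $Q^*$ be the concentric triple of $Q$. Call a cube $Q$ of generation $k$ \emph{active} if it contains a point $x_Q$ at which
\[
|B_{k-1}|\le K,\qquad h_{k-1}\le\delta,\qquad\det B_{k-1}'\ge\rho .
\]
For such a cube, put $B_Q=B_{k-1}(x_Q)$ and $h_Q=h_{k-1}(x_Q)$. Let $U_Q$ be the first-order Taylor polynomial of $\nabla'\psi_{k-1}$ at $x_Q$, and let $g=\nabla'\psi_k-U_Q$ on $Q^*$. With sums over all generations and all active cubes, we claim that
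\begin{equation}\label{sum2}
\begin{gathered}
\sum\int_{Q^*}|B_k-B_Q|^2\le C,\qquad\sum\int_{Q^*}|h_k-h_Q|^2\le C\eps^{2/3},\\
\sum r_{k-1}^{-2}\int_{Q^*}|g|^2\le\frac C{\log\Lambda}.
\end{gathered}
\end{equation}
Indeed, $\sum_k\|f_k-f_{k-1}\|_2^2\le\|f\|_2^2$, because the multipliers are nonnegative and add up to one. Within one generation, Sobolev's inequality on each $Q^*$ gives
\[
\sum_Q|Q|\sup_{Q^*}|f_{k-1}-f_{k-1}(x_Q)|^2\le C\sum_{j=1}^3r_{k-1}^{2j}\|\nabla^jf_{k-1}\|_2^2\le C\,\mathrm e_{k-1}(f).
\]
Taking $f=H$ and $f=h$ proves the first two bounds. For the third, note that on $Q^*$
\[
|g|\le|\nabla\psi_k-\nabla\psi_{k-1}|+Cr_{k-1}\sup_{Q^*}|B_{k-1}-B_Q|,
\]
while $\|\nabla\psi_k-\nabla\psi_{k-1}\|_2^2\le r_{k-1}^2\mathrm e_{k-1}(\chi)$ and $\mathrm e_{k-1}(H)=\mathrm e_{k-1}(\chi)$.

\medskip\noindent\emph{Step 2: a planar conductivity at scale $r_k$.}
Write
\[
a=A_k',\qquad b=B_k',\qquad S=\big((A^TA)_k\big)',\qquad F=a^Tb-S .
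\]
Jensen's inequality gives $S\ge a^Ta$. We have $A^TA=A^TB$ and $A=J+\Gamma A$. Furthermore, $a^Tb$ differs from $(A_k^TB_k)'$ only through the third row of $A_k$. Hence
\begin{equation}\label{Phi}
|F|\le\Phi:=|E_k|+Ch_k(1+|B_k|),\qquad\Phi>0 .
\end{equation}
Define $\Sigma=a(S+\Phi I)^{-1}a^T$. The matrix $a(S+\Phi I)^{-1/2}$ is a contraction, so $0\le\Sigma\le I$, and
\[
z:=a-\Sigma b=a(S+\Phi I)^{-1}(\Phi I-F)\quad\text{satisfies}\quad|z|^2\le C\Phi .
\]

Fix an active cube $Q$ of generation $k$. Call a point of $Q^*$ \emph{quiet} if
\[
|B_k-B_Q|\le\frac\rho{2K},\qquad|h_k-h_Q|\le\delta,\qquad|E_k|\le\delta .
\]
The least singular value of $B_Q'$ is at least $\rho/K$. At a quiet point we therefore have $|b^{-1}|\le C_K$ and $\Phi\le C_K\delta$. For small $\delta$ it follows that $|zb^{-1}|\le\gamma/2$. Let $\sigma_0=\Sigma+\gamma I$ and set
\[
(\sigma,\tilde z)=\begin{cases}(\sigma_0+zb^{-1},\,0)&\text{at quiet points},\\(\sigma_0,\,z)&\text{elsewhere in }Q^*.\end{cases}
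\]
In both cases,
\begin{equation}\label{law}
a+\gamma b=\sigma b+\tilde z,\qquad|\sigma-\sigma_0|\le\gamma/2 .
\end{equation}

Let $Y=|E_k|+\delta|B_k-B_Q|^2+\delta^{-1}|h_k-h_Q|^2$. By \eqref{Phi} and Young's inequality, $\Phi\le C_K(\delta+Y)$ on $Q^*$. At a point that is not quiet, $\delta\le C_KY$. Thus $|\tilde z|^2\le C_KY$ throughout $Q^*$, and \eqref{sum1}--\eqref{sum2} give
\begin{equation}\label{sum3}
\sum\int_{Q^*}|\tilde z|^2\le C_K\Big(\frac1{\log\Lambda}+\delta+\frac{\eps^{2/3}}\delta\Big).
\end{equation}

\medskip\noindent\emph{Step 3: comparison with a $\sigma$-harmonic mapping.}
Let $\mathcal D_k$ be the distance from $a+\gamma b$ to the set of matrices with nonnegative determinant. Fix a horizontal plane that meets $Q$. It cuts $Q$ and $Q^*$ in squares $\Pi$ and $\Pi^*$, on which $\nabla'g=b-B_Q'$.

Divide $\Pi^*\setminus\Pi$ into $\lceil1/\gamma\rceil$ concentric square frames of equal width. One of them carries at most a fraction $\gamma$ of $\int_{\Pi^*}|\nabla'g|^2$. Let $\Omega$ be the square bounded by its outer edge. Let $\zeta$ equal $1$ on $\partial\Omega$ and vanish inside the inner edge, with $0\le\zeta\le1$ and $|\nabla'\zeta|\le C/(\gamma r_{k-1})$.

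Solve $\dv'(\sigma\nabla'U)=0$ in $\Omega$, with $U=U_Q$ on $\partial\Omega$. Since $\det B_Q'>0$ and $\det\sigma>0$, Theorem \ref{thmAN} gives $\det(\sigma\nabla'U)>0$. Put $v=\nabla'\psi_k-U$. By \eqref{law},
\[
\mathcal D_k\le|\sigma\nabla'v|+|\tilde z|,\qquad
\dv'(\sigma\nabla'v)=\dv'\big(a+\gamma(b-B_Q')-\tilde z\big).
\]

We test this equation with $v-\zeta g\in H_0^1(\Omega)^2$, which equals $v$ on $\Pi$. Let $|X|_0^2=X:\sigma_0X$. From $\gamma I\le\sigma_0\le2I$ and \eqref{law} we have, with absolute constants,
\[
X:\sigma X\ge\tfrac12|X|_0^2\ge\tfrac\gamma2|X|^2,\qquad|X_1:\sigma X_2|\le\tfrac32|X_1|_0|X_2|_0,\qquad|\sigma X|\le C|X|_0 .
\]
The inequalities of Poincar\'e and Young then give
\[
\int_\Pi|\nabla'v|_0^2\le C\int_\Omega|\nabla'(\zeta g)|^2+\frac C\gamma\int_\Omega\big(r_{k-1}^2|\dv'a|^2+\gamma^2|b-B_Q'|^2+|\tilde z|^2\big).
\]
By the choice of the frame, it follows that
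\[
\int_\Pi\mathcal D_k^2\le C\gamma\int_{\Pi^*}|B_k-B_Q|^2+\frac C{\gamma^2}\int_{\Pi^*}\big(r_{k-1}^{-2}|g|^2+r_{k-1}^2|\dv'a|^2+|\tilde z|^2\big).
\]
Integrate in $x_3$, sum over the active cubes, and use \eqref{sum1}, \eqref{sum2} and \eqref{sum3}. Choosing $\delta$, $\Lambda$ and $\eps$ in turn, we obtain
\begin{equation}\label{sum4}
\sum\int_Q\mathcal D_k^2\le C\gamma+C_K\Big(\delta+\frac1{\log\Lambda}+\Lambda^2\eps^2+\frac{\eps^{2/3}}\delta\Big)\le C\gamma .
\end{equation}

\medskip\noindent\emph{Step 4: a stopping argument.}
Let $Z$ be the set of points $x$ such that, for some $k$, either one of the inequalities
\[
|B_k(x)|>K,\qquad(|A|^2)_k(x)>K^2,\qquad h_k(x)>\delta,\qquad|E_k(x)|>\delta
\]
holds, or $x$ lies in an active cube of generation $k$ and $\mathcal D_k(x)>\rho$. The maximal inequality, \eqref{sum1} and \eqref{sum4} give
\[
|Z|\le C\Big(\frac1{K^2}+\frac{\eps^{2/3}}{\delta^2}+\frac1{\delta\log\Lambda}+\frac\gamma{\rho^2}\Big)\le\frac C{K^2},
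\]
provided that $\Lambda$ is large and $\eps$ is small enough. Hence
\[
\int_Z|\det A'|\le|Z|^{1/2}\|A\|_4^2\le C/K .
\]

Now let $x\notin Z$ be a Lebesgue point of $B$ with $\det A'(x)<0$. Then $\det B_k'(x)$ tends to $L^2>\rho$ as $k\to-\infty$, and to a negative number as $k\to+\infty$. Let $k$ be the first index with $\det B_k'(x)<\rho$. The cube of generation $k$ containing $x$ is active, so $\mathcal D_k(x)\le\rho$.

At $x$ we thus have $|a|,|b|\le K$, $\det a\ge-CK\rho$ and $\det b<\rho$. Whatever the sign of $\det a$, this implies $\det a\det b\le CK^3\rho$. Since $|S|\le K^2$ and $|F|\le CK\delta$, we conclude that $\det S\le CK^3\rho=CK^{-2}$.

We have $A'^TA'\le(A^TA)'$, and $\det^{1/2}$ is monotone and concave on positive semidefinite $2\times2$ matrices. Therefore $(|\det A'|)_k(x)\le(\det S)^{1/2}\le C/K$, and so
\begin{equation}\label{ball}
\int_{x+\Ball_{r_k}}|\det A'|\le\frac CK\,r_k^3 .
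\end{equation}

Finally, $\det B_k'(x)<\rho$ forces $|H_k(x)|>1/10$. The ball in \eqref{ball} is thus contained in $\{\mathcal M|H|\ge1/C\}$, a set of measure at most $C$. In particular the radii are bounded. By the Besicovitch covering theorem, a subfamily of these balls with bounded overlap covers all such points $x$. Summing \eqref{ball} over this subfamily completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmc}}

Sufficiency is Proposition \ref{propatt}. Conversely, suppose that $c(L)=0$. Then $L\in[1/3,1]$, and Proposition \ref{propred} provides shapes satisfying \eqref{plate} for every $\eps>0$. Proposition \ref{propI} gives $t(t-1)(1-L)\le0$, which excludes $2/3<L<1$.

Summing \eqref{energy} over the three axes gives $\|A\|_2^2=Lt+O(\eps)$. Hence
\[
2\int\det A'=\int\big((\Tr A')^2-|A'|^2\big)=t^2-Lt+O(\eps)=t(2L-1)+O(\eps).
\]
Proposition \ref{propII}, with $K\to\infty$, shows that $t(2L-1)\ge0$. This excludes $1/3<L<1/2$. \qed

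\section{Link with the Bergman--Milton bounds}\label{sec6}

Consider a periodic composite containing a volume fraction $\theta\in(0,1)$ of permittivity $1-1/s$ in a background of permittivity $1$. Its effective tensor has the representation \cite{GP,MiltonBook}
\[
\sigma_*(s)=I+\theta\int_0^1\frac{d\mathbf q(\ell)}{\ell-s}.
\]
Here $\mathbf q$ is a positive semidefinite matrix measure of total mass $I$, and the probability measure $q=\frac13\Tr\mathbf q$ has mean $(1-\theta)/3$. The single-pole arc corresponds to the scalar measures of this kind that are supported on $\{0,\beta\}$, with $\beta=L-\theta/3$. It consists of the points
\[
1+\theta\,G_{\theta,L}(s),\qquad G_{\theta,L}(s)=\frac{t/3-s}{s(s-\beta)},\qquad\frac13\le L\le1 .
\]
The values $G_{0,L}(s)$ form the corresponding arc for $\Tr M/(3|D|)$; see \cite{Milton17}.

\begin{thm}
Let $s\notin\R$ and $1/3\le L\le1$.
\begin{enumerate}
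\item[(i)] The point $G_{0,L}(s)$ is a limit of values $\Tr M(\lambda,D)/(3|D|)$ if and only if $L\in\mathcal I$.
\item[(ii)] If $L\notin\mathcal I$ and $0<\theta<9c(L)/t^2$, then $(1+\theta G_{\theta,L}(s))I$ is not a limit of effective tensors of periodic composites with volume fraction $\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $q$ be a probability measure on $[0,1]$ with mean $m_1$. Polynomial division of $\ell(\ell-\beta)^2$ by $\ell-s$ gives
\[
s''\int\frac{\ell(\ell-\beta)^2}{|\ell-s|^2}\,dq=\Im\Big[s(s-\beta)^2\int\frac{dq}{\ell-s}+(s-2\beta)m_1+(s-\beta)^2\Big].
\]
So if $q$ has the same mean and the same transform at $s$ as a probability measure supported on $\{0,\beta\}$, then $q$ is also supported on $\{0,\beta\}$. Applying this to weak limits of the measures $p_D$, we deduce (i) from Theorem \ref{thmc}.

For (ii), suppose that such composites exist, and pass to a weak limit of their measures $\mathbf q$. The limit is supported on $\{0,\beta\}$. Its total mass and its transform at $s$ are scalar matrices, so both atoms are scalar. The effective tensors therefore converge to $(1+\theta G_{\theta,L}(-\kappa))I$ for every $\kappa>0$.

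Fill a ball with these composites and let the period tend to zero. By Lemma \ref{lemell} and a diagonal argument, some weak limit $p$ of measures $p_D$ satisfies
\[
\int\frac{dp(\ell)}{\ell+\kappa}=\frac{G_{\theta,L}(-\kappa)}{1+\theta G_{\theta,L}(-\kappa)/3}=\frac{\kappa+t/3}{\kappa^2+L\kappa+\theta t/9}.
\]
Thus $\ell(L-\ell)=\theta t/9$ on the support of $p$. By \eqref{sumrule},
\[
c(L)\le3\int\ell(L-\ell)^2\,dp=\frac{\theta t}3\Big(L-\frac13\Big)=\frac{\theta t^2}9,
\]
a contradiction.
\end{proof}

\section{Concluding remarks}

We have determined the contrasts for which the sum-rule bound $\mathcal B(\lambda)$ equals the maximal quasi-static extinction per unit volume, and we have lowered the bound for all other contrasts. When $L(\lambda)\notin(1/3,1)$, the maximum of $|\Im G_{0,L}(s)|$ along the single-pole arc occurs at an endpoint. In that case $\mathcal E(\lambda)$ is given by the optimal second arc of \cite{KMM}.

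The value of $\mathcal E(\lambda)$ remains unknown when $L(\lambda)\in(1/3,1/2)\cup(2/3,1)$. There our proof yields only a very small lower bound for $c(L)$, and the computations in \cite{KMM} suggest that the true gap is also small. It also remains open to describe the attainable part of the single-pole arc at a general volume fraction, where the reduction of Section \ref{sec4} is not available.

\appendix
\section{A div--curl estimate at one scale}\label{appA}

Let $\omega(y)=\min(y,1/y)^{1/2}$. For a fixed $\tau>0$, put $\mathrm e(f)=\int\omega(\sqrt\tau|\xi|)|\hat f|^2$.

\begin{lem}\label{lemdc}
Let $J,H\in L^2(\R^3)^{3\times3}$. Suppose that $\dv J=0$ and that the columns of $H$ are gradients. Then
\[
\big\|P_\tau(J^TH)-(P_\tau J)^TP_\tau H\big\|_1\le C\,\mathrm e(J)^{1/2}\,\mathrm e(H)^{1/2}.
\]
\end{lem}

\begin{proof}
Write $f^u=P_uf$ and sum over repeated indices. The $(i,j)$ entry of the difference is
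\[
2\int_0^\tau P_{\tau-u}\big(\partial_lJ^u_{mi}\,\partial_lH^u_{mj}\big)\,du .
\]
Since $\partial_lH_{mj}=\partial_mH_{lj}$ and $\partial_mJ_{mi}=0$,
\[
\partial_lJ^u_{mi}\,\partial_lH^u_{mj}=\partial_lJ^u_{mi}\,\partial_mH^\tau_{lj}+\partial_m\big(\partial_lJ^u_{mi}\,(H^u_{lj}-H^\tau_{lj})\big).
\]
The $L^1$ norm in question is therefore at most
\[
C\int_0^\tau\|\nabla J^u\|_2\Big(\|\nabla H^\tau\|_2+(\tau-u)^{-1/2}\|H^u-H^\tau\|_2\Big)\,du .
\]
For $u\le\tau$ we have $\omega(\sqrt u|\xi|)\le(\tau/u)^{1/4}\omega(\sqrt\tau|\xi|)$ and
\[
\big(e^{-u|\xi|^2}-e^{-\tau|\xi|^2}\big)^2\le\min\big(\tau|\xi|^2,(u|\xi|^2)^{-1/4}\big).
\]
Plancherel's theorem then gives
\begin{gather*}
u\|\nabla J^u\|_2^2\le C(\tau/u)^{1/4}\mathrm e(J),\qquad\tau\|\nabla H^\tau\|_2^2\le C\,\mathrm e(H),\\
\|H^u-H^\tau\|_2^2\le(\tau/u)^{1/4}\mathrm e(H).
\end{gather*}
The lemma follows, because $\int_0^\tau u^{-1/2}(\tau/u)^{1/4}(\tau-u)^{-1/2}\,du$ is an absolute constant.
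\end{proof}

\end{document}
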